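\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\sh}{\widehat{\sigma}}
\newcommand{\bsh}{\widehat{\boldsymbol{\sigma}}}
\newcommand{\Lv}{L_\text{vortex}}
\newcommand{\Lns}{L_\text{NS}}

\begin{document}
\title{Vortex instability in dense granular mixtures beyond the Navier-Stokes order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical length $\Lv$ for the onset of velocity vortices in a freely cooling granular mixture is determined from the linearized Enskog equation with no expansion in gradients. The problem is solved without any Sonine truncation in two limits: a dense three-dimensional fluid carrying a finite mass fraction of Brownian grains, and high dimensionality with arbitrary masses and coefficients of restitution. In both limits we prove that the growth rate is a strictly convex function of the squared wave number, and that the Navier-Stokes (NS) dispersion relation is its tangent at the origin. The threshold is therefore unique, nonoscillatory, and strictly below the NS length. The ratio of the two lengths is close to unity for identical grains but is unbounded for mixtures. For general mixtures we give an approximate closed equation for $\Lv$ that contains both limits and reduces to the known NS formula at small wave numbers. For a common coefficient of restitution and below a critical mass loading, it yields $\Lv\propto(m_1/m_2)^{1/3}$ at large mass ratio, whereas NS hydrodynamics yields $\Lv\propto m_1/m_2$.
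\end{abstract}

\maketitle

A granular fluid left to cool in a sufficiently large box develops vortices and clusters \cite{GZ93}. The size at which vortices first appear is a standard test of granular hydrodynamics, since it follows from a linear problem. At the Navier-Stokes (NS) order it is
\begin{equation}
\label{LNS}
\Lns=2\pi\sqrt{\frac{2\eta}{\rho\zeta}},
\end{equation}
where $\eta$ is the shear viscosity, $\rho$ the mass density, and $\zeta$ the cooling rate. However, the critical wave number is set by the dissipation and cannot be made small at will. Its square is proportional to $\zeta$, so the gradient terms omitted from Eq.\ \eqref{LNS} give a relative correction of order $\zeta$. This is also the order at which $\eta$ starts to depend on the inelasticity (the link between the two expansions is discussed in Ref.\ \cite{SG98}). Mixtures raise a further difficulty, because a heavy grain may keep its velocity over distances longer than the unstable wavelength.

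Equation \eqref{LNS} has been tested successfully for monodisperse gases \cite{mono} and dilute mixtures \cite{BR13}. Mitrano, Garz\'o, and Hrenya \cite{MGH14} evaluated it for dense binary mixtures with the viscosity of the revised Enskog theory (RET) \cite{GDH07}. They found good agreement with molecular dynamics (MD) for mass ratios up to 10. Garz\'o \cite{G15} later added the longitudinal modes, and Chamorro and Garz\'o \cite{CG23} checked the viscosity against Monte Carlo simulations. All of this work remains at the NS order. Finite wave numbers have been treated for dilute monodisperse gases, by means of a kinetic model \cite{BD04} and of moment equations \cite{GST18}. It is also known that a trace of impurities can change the NS viscosity of an inelastic Maxwell gas by a finite amount \cite{GKT15}. To our knowledge, the vortex threshold of a mixture has not been obtained beyond the NS order, and neither the sign nor the possible size of the error in Eq.\ \eqref{LNS} is known.

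In this paper we remove the gradient expansion from the calculation of Ref.\ \cite{MGH14}. We first derive a closed equation for the critical length $\Lv$ at any density and for any number of species. It is an approximation, built on the same Maxwellian collision integrals as the NS theory. We then solve the RET without this closure in two limits, and prove that in both of them $\Lv<\Lns$ and that $\Lns/\Lv$ can be arbitrarily large. The two limiting equations are derived as leading terms of asymptotic expansions, as is customary in kinetic theory, and we do not bound the remainders. No simulations are reported.

We consider smooth hard spheres in $d$ dimensions. Species $i$ has mass $m_i$, diameter $\sigma_i$, number density $n_i$, and mass density $\rho_i=m_in_i$. A pair $ij$ has contact distance $\sigma_{ij}=(\sigma_i+\sigma_j)/2$, coefficient of restitution $\alpha_{ij}$, and pair correlation at contact $\chi_{ij}$. When a grain $i$ of velocity $\mathbf v$ meets a grain $j$ of velocity $\mathbf v'$ in the direction $\bsh$, its velocity changes by
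\begin{equation}
\Delta\mathbf v=-\lambda_{ij}\,g\,\bsh,\qquad
g=\bsh\cdot(\mathbf v-\mathbf v'),\qquad
\lambda_{ij}=\frac{(1+\alpha_{ij})m_j}{m_i+m_j}.
\end{equation}
We scale velocities with the thermal speed of the homogeneous cooling state (HCS) and rescale time accordingly, leaving lengths unchanged. The HCS then becomes a steady state $f_i(\mathbf v)$ of grains subject to the acceleration $\xi\mathbf v$, with $\xi=\zeta/2$ \cite{L01,BR13}.

Let $T_i$ be the partial temperatures, and set $\theta_i=T_i/m_i$, $\Theta_{ij}=\theta_i+\theta_j$, and $\tau_{ij}=\theta_i/\Theta_{ij}$. We introduce the friction rates
\begin{equation}
\label{gamma}
\gamma_{ij}=\frac{2\Omega_d}{d}\,n_j\chi_{ij}\sigma_{ij}^{d-1}\lambda_{ij}\sqrt{\frac{\Theta_{ij}}{2\pi}},\qquad
\gamma_i=\sum_j\gamma_{ij},\qquad b_i=\gamma_i-\xi,
\end{equation}
where $\Omega_d=2\pi^{d/2}/\Gamma(d/2)$. They satisfy $\rho_i\gamma_{ij}=\rho_j\gamma_{ji}$. For Maxwellian $f_i$, the equality of the partial cooling rates \cite{GD99} reads
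\begin{equation}
\label{HCS}
\xi=\sum_j\gamma_{ij}\left(1-\frac{\lambda_{ij}}{2\tau_{ij}}\right)\quad\text{for every }i .
\end{equation}
This fixes $\xi$ and the temperature ratios. It also shows that $b_i\theta_i=\frac12\sum_j\gamma_{ij}\lambda_{ij}\Theta_{ij}>0$.

A transverse perturbation has the form $e^{ikx}\delta f_i(\mathbf v,t)$, with $\delta f_i$ odd in $v_y$. It leaves the densities, and hence the $\chi_{ij}$, unchanged. For any test function $\psi(\mathbf v)$, the linearized RET is
\begin{align}
\partial_t\!\int\! d\mathbf v\,\psi\,\delta f_i={}&\int\! d\mathbf v\,\delta f_i\,(-ikv_x+\xi\,\mathbf v\cdot\partial_{\mathbf v})\psi\nonumber\\
&+\sum_j\chi_{ij}\sigma_{ij}^{d-1}\!\int\! d\mathbf v\,d\mathbf v'd\bsh\;g_+\,\Delta\psi\,
\Big[\delta f_i(\mathbf v)f_j(\mathbf v')+e^{ik\sigma_{ij}\sh_x}f_i(\mathbf v)\,\delta f_j(\mathbf v')\Big],
\label{RET}
\end{align}
where $g_+=\max(g,0)$ and $\Delta\psi=\psi(\mathbf v+\Delta\mathbf v)-\psi(\mathbf v)$. We call the two terms in brackets the self term and the cross term. The length $\Lv$ is the smallest $L$ beyond which a solution with $k=2\pi/L$ starts to grow. Each species has its own flow velocity $u_i$ and kinetic shear stress $P_i$, defined by
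\begin{equation}
n_iu_i=\int d\mathbf v\,v_y\,\delta f_i,\qquad -i\,n_iP_i=\int d\mathbf v\,v_xv_y\,\delta f_i .
\end{equation}

To close Eq.\ \eqref{RET} we follow the idea of Gross and Jackson \cite{GJ59}, which has also been used for elastic Enskog fluids \cite{SC82}. We take $f_i$ Maxwellian and expand $\delta f_i/f_i$ in Hermite polynomials. The matrix elements of the collision and acceleration terms among the polynomials $v_y$ and $v_xv_y$ are kept in full. On the remaining polynomials these terms are replaced by the Fokker-Planck operator
\begin{equation}
\label{FPop}
\mathcal F_i=b_i\,\partial_{\mathbf v}\cdot(\mathbf v+\theta_i\partial_{\mathbf v}).
\end{equation}
This choice is dictated by the two limits solved below. Neither the streaming term nor the phase factor in Eq.\ \eqref{RET} is expanded in $k$.

The required collision integrals reduce to one-dimensional Gaussian averages. Omit the indices $ij$, and let $G_r(m)$ be the mean of $g_+^r$ when $g$ is Gaussian with mean $m$ and variance $\Theta$. With $c=\sqrt{\Theta/2\pi}$,
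\begin{equation}
\label{G}
G_2=\tfrac12\Theta+2cm+\tfrac12m^2+O(m^3),\qquad
G_3=2c\Theta+\tfrac32\Theta m+3cm^2+O(m^3).
\end{equation}
Now displace the Maxwellians of $i$ and $j$ by $\mathbf a$ and $\mathbf a'$. Then $m=\bsh\cdot(\mathbf a-\mathbf a')$, and the mean of $\mathbf v$ at given $g$ is $\mathbf a+\tau(g-m)\bsh$. Therefore
\begin{align}
\langle g_+\Delta v_y\rangle&=-\lambda\sh_yG_2,\nonumber\\
\langle g_+\Delta(v_xv_y)\rangle&=-\lambda(\sh_xa_y+\sh_ya_x)G_2+\lambda\sh_x\sh_y\big[(\lambda-2\tau)G_3+2\tau mG_2\big].
\label{avg}
\end{align}
The retained part of the perturbation is $(-u_i\partial_{v_y}-iP_i\partial_{v_x}\partial_{v_y})f_i$. Hence the self terms in $u_i$ and $-iP_i$ are the coefficients of $a_y$ and $a_xa_y$ in Eq.\ \eqref{avg}. The cross terms are the coefficients of $a'_y$ and $a'_xa'_y$. All the angular integrals follow from
\begin{equation}
E(K)=\frac{d}{\Omega_d}\int d\bsh\,\sh_y^2\,e^{iK\sh_x}
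=\Gamma\!\left(1+\frac d2\right)\!\left(\frac2K\right)^{d/2}\!J_{d/2}(K)=1-\frac{K^2}{2(d+2)}+\cdots,
\end{equation}
since an extra factor $\sh_x$ gives $-iE'$ and a factor $\sh_x^2$ gives $-E''$. We write $E_{ij}$, $E'_{ij}$, and $E''_{ij}$ for the values at $K=k\sigma_{ij}$.

It remains to eliminate the higher moments. Let $M_n$ be the moment of $v_y\theta_i^{n/2}\mathrm{He}_n(v_x/\sqrt{\theta_i})$ per particle, so that $M_0=u_i$ and $M_1=-iP_i$. For a time dependence $e^{st}$ and $n\ge2$, these obey $[s+(n+1)b_i]M_n=-ik(M_{n+1}+n\theta_iM_{n-1})$. Thus $(s+2b_i)M_1+ikM_2=D_iM_1$, with
\begin{equation}
D_i=s+2b_i+\cfrac{2k^2\theta_i}{s+3b_i+\cfrac{3k^2\theta_i}{s+4b_i+\cdots}} .
\end{equation}
Collecting terms, we arrive at two equations for each species:
\begin{subequations}
\label{main}
\begin{align}
(s+b_i)u_i+kP_i&=\sum_j\gamma_{ij}\big(E_{ij}u_j+H_{ij}E'_{ij}P_j\big),\label{mainu}\\
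\Big(D_i-\sum_j\frac{\gamma_{ij}A_{ij}}{d+2}\Big)P_i&=k\theta_iu_i-\sum_j\gamma_{ij}\big(B_{ij}E'_{ij}u_j+A_{ij}E''_{ij}P_j\big),\label{mainP}
\end{align}
\end{subequations}
where
\begin{equation}
A_{ij}=3\lambda_{ij}-2\tau_{ij},\qquad
B_{ij}=\tfrac14\sqrt{2\pi\Theta_{ij}}\,(3\lambda_{ij}-4\tau_{ij}),\qquad
H_{ij}=\sqrt{\frac{\pi}{2\Theta_{ij}}}.
\end{equation}

The continued fraction can be summed. The operator $\mathcal F_i$ generates an Ornstein-Uhlenbeck process, whose Cartesian components are independent and Gaussian \cite{R89}. Under $\mathcal F_i-ikv_x$, the initial perturbation $f_iv_y/\theta_i$ therefore produces the flow velocity
\begin{equation}
\label{C}
C_i(t)=\frac{\langle v_y(t)v_y(0)\rangle}{\theta_i}\big\langle e^{-ik[x(t)-x(0)]}\big\rangle=e^{-b_it-k^2w_i(t)},\qquad
w_i(t)=\frac{\theta_i}{b_i^2}\big(b_it-1+e^{-b_it}\big).
\end{equation}
By the moment recursion, the Laplace transform of $C_i$ equals $(s+b_i+k^2\theta_i/D_i)^{-1}$. At $s=0$ the transform is $F(z_i)/b_i$, and so
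\begin{equation}
\label{F}
D_i=\frac{b_iz_iF(z_i)}{1-F(z_i)},\qquad z_i=\frac{k^2\theta_i}{b_i^2},\qquad F(z)=\int_0^1dy\,(1-y)^ze^{zy}.
\end{equation}
The function $F$ is expressible through the incomplete gamma function, and $F=1-z/2+5z^2/12+\cdots$ at small $z$. Since $(1-y)e^y\le e^{-y^2/2}$, we have
\begin{equation}
\label{Fbound}
F(z)\le\min\big\{1,\sqrt{\pi/2z}\big\},
\end{equation}
and the second bound is asymptotically attained as $z\to\infty$. Our general prediction is $\Lv=2\pi/k_c$, where $k_c$ is the largest wave number at which the determinant of Eqs.\ \eqref{main} vanishes for $s=0$. For a binary mixture this is a $4\times4$ determinant.

The NS theory is the small-$k$ limit of these equations. At $k=0$ they have the solution $s=\xi$, $u_i=u$, $P_i=0$, as Galilean invariance requires. To first order in $k$ we set $P_i=kq_iu$, and Eq.\ \eqref{mainP} gives
\begin{equation}
\label{q}
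(b_i+\gamma_i)q_i-\sum_j\frac{\gamma_{ij}A_{ij}}{d+2}(q_i+q_j)=\theta_i+\sum_j\frac{\gamma_{ij}B_{ij}\sigma_{ij}}{d+2}.
\end{equation}
Multiplying Eq.\ \eqref{mainu} by $\rho_i$ and summing over $i$, we then find $s=\xi-\eta k^2/\rho+O(k^4)$, with
\begin{equation}
\label{eta}
\eta=\sum_i\rho_iq_i+\sum_{i,j}\frac{\rho_i\gamma_{ij}\sigma_{ij}}{d+2}\Big(\frac{\sigma_{ij}}2+H_{ij}q_j\Big).
\end{equation}
This is the first Sonine viscosity of Ref.\ \cite{GDH07}. It can be compared term by term with Eqs.\ (34)--(42) of Ref.\ \cite{CG23}, where $\eta_i^k=\rho_iq_i$ and $\zeta$ must be replaced by $\zeta/2$ for free cooling. Dropping the $O(k^4)$ terms gives Eq.\ \eqref{LNS}, which is the result of Ref.\ \cite{MGH14}.

To assess both theories, we return to Eq.\ \eqref{RET} and solve it with no closure in two limits. The first is $d\to\infty$ at fixed $\gamma_{ij}$, $\theta_i$, $k$, and $\sigma_{ij}^2/d$, a limit studied for elastic spheres in Ref.\ \cite{EF88}. The masses, the coefficients of restitution, and the number of species are arbitrary. (The size ratios must approach unity if all the $\gamma_{ij}$ are to remain comparable.)

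In this limit a grain undergoes $O(d)$ collisions in a time $1/\gamma_i$, and each of them changes $\vartheta=v^2/d$ by $O(1/d)$. Thus $\vartheta$ evolves deterministically, $\dot\vartheta=2\vartheta[\xi-\xi_i(\vartheta)]$. Here $\xi_i(\vartheta)$ is the right-hand side of Eq.\ \eqref{HCS}, evaluated with $\vartheta$ in place of $\theta_i$ for the tagged grain. Its $j$th term is proportional to $\sqrt{\vartheta+\theta_j}\,(2-\lambda_{ij}-\lambda_{ij}\theta_j/\vartheta)$, which increases with $\vartheta$ because $\lambda_{ij}<2$. Hence $\vartheta$ is locked to a single value $\theta_i$, and Eq.\ \eqref{HCS} becomes exact.

Now take $\psi=\psi(v_x,v_y)$. The other $d-2$ components enter only through $g$. On averaging over the corresponding components of $\bsh$, the variable $g$ becomes Gaussian, with variance $\Theta_{ij}$ and mean $m=\sh_x(v_x-v_x')+\sh_y(v_y-v_y')$. Therefore
\begin{equation}
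\label{KM}
\langle g_+\Delta\psi\rangle=-\lambda G_2(m)\,\bsh\cdot\partial_{\mathbf v}\psi+\tfrac12\lambda^2G_3(m)\,(\bsh\cdot\partial_{\mathbf v})^2\psi+\cdots .
\end{equation}
The prefactor $\Omega_dn_j\chi_{ij}\sigma_{ij}^{d-1}=d\gamma_{ij}/(2\lambda c)$ is $O(d)$, while $\sh_x$ and $\sh_y$ are $O(d^{-1/2})$. Terms of third and higher order in these components thus vanish in the limit. The first-order term also drops out, by the angular average in the self term and by the oddness of $\delta f_j$ in the cross term.

The second-order terms are read from Eq.\ \eqref{G}. The self term gives $\gamma_{ij}(-\mathbf v\cdot\partial_{\mathbf v}+\frac12\lambda_{ij}\Theta_{ij}\partial^2_{\mathbf v})\psi$. Summed over $j$ and added to the acceleration, this is the adjoint of $\mathcal F_i$, so the HCS distribution of $(v_x,v_y)$ is Maxwellian. In the cross term only the part odd in $v'_y$ survives, and it gives $\gamma_{ij}E_{ij}u_j\int d\mathbf v f_i\,\partial_{v_y}\psi$. Equation \eqref{RET} becomes
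\begin{equation}
\label{FP}
(\partial_t+ikv_x-\mathcal F_i)\,\delta f_i=f_i\frac{v_y}{\theta_i}\sum_j\gamma_{ij}E_{ij}u_j,\qquad E_{ij}=e^{-k^2\sigma_{ij}^2/2d}.
\end{equation}
By Eq.\ \eqref{C}, $u_i(t)$ is the convolution of $C_i$ with $\sum_j\gamma_{ij}E_{ij}u_j$, plus a term due to the initial data. For a binary mixture the threshold condition is
\begin{equation}
\label{dinf}
\left[\frac{b_1}{F(z_1)}-\gamma_{11}E_{11}\right]\left[\frac{b_2}{F(z_2)}-\gamma_{22}E_{22}\right]=\gamma_{12}\gamma_{21}E_{12}^2,
\end{equation}
with both brackets positive. Since $|E'|\le(d+2)^{-1/2}$ and $|E''|\le(d+2)^{-1}$, Eqs.\ \eqref{main} have this same limit.

The second limit applies in any dimension, and in particular for $d=3$. Let $\epsilon=m_2/m_1\to0$ at fixed mass loading $R=\rho_1/\rho_2$, with $1-\alpha_{22}=O(\epsilon)$. The solid fraction, the size ratio, $\alpha_{12}$, and $\alpha_{11}$ are fixed and arbitrary. In units where $\theta_2$ and the collision frequency of the light grains are of order one, the rates $\gamma\equiv\gamma_{12}$, $\gamma_{21}=R\gamma$, and $\xi$ are $O(\epsilon)$. The light species is then Maxwellian to leading order, and
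\begin{equation}
\label{BrHCS}
\xi=\xi_0+\tfrac12R\gamma(1-\alpha_{12}),\qquad
\frac{T_1}{T_2}=\frac{(1+\alpha_{12})\gamma}{2b_1},\qquad b_1=\gamma-\xi .
\end{equation}
Here $2\xi_0$ is the cooling rate due to light-light collisions, and we assume $b_1>0$. The relevant scales are $s=O(\epsilon)$ and $k=O(\epsilon^{1/2})$. Since $\theta_1=O(\epsilon)$, the streaming rate $k\sqrt{\theta_1}$ of the heavy grains is comparable with $\gamma$. Thus the heavy species is not in a hydrodynamic regime, however small $\epsilon$ is.

Collisions between heavy grains have a rate $n_1\sqrt{\theta_1}=O(\epsilon^{3/2})$ and drop out. In a collision with a light grain, the jump $\Delta\mathbf v=O(\epsilon)$ is small compared with $\sqrt{\theta_1}$. The expansion \eqref{KM} therefore applies again \cite{BDS99}, now with $\Theta=\theta_2$ and small $\lambda$. In the cross term we may set $\delta f_2=-u_2\partial_{v_y}f_2$ and $E_{12}=1$, since the corrections are of relative order $k$. Hence $\delta f_1$ obeys Eq.\ \eqref{FP} with $\gamma_{11}=0$ and $E_{12}=1$.

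In the equation for $\delta f_2$, every term is a small perturbation of the elastic Enskog operator at $k=0$, whose only transverse null mode is the momentum. The $O(k)$ terms contribute at second order. They give $-\nu k^2u_2$, where $\nu$ is the exact Enskog kinematic viscosity of the elastic light fluid. The $O(\epsilon)$ terms contribute through their projection on the momentum. The acceleration gives $\xi u_2$, the inelasticity of the light-light collisions gives nothing, and the collisions with heavy grains give the reaction to the drag on species 1. Thus
\begin{equation}
\label{host}
\partial_tu_2=(\xi-\nu k^2)u_2+R\gamma(u_1-u_2),
\end{equation}
and the threshold condition is
\begin{equation}
\label{Br}
\nu k^2+R\gamma-\xi=\frac{R\gamma^2}{b_1}\,F\!\left(\frac{k^2\theta_1}{b_1^2}\right).
\end{equation}
Equations \eqref{main} also reduce to Eq.\ \eqref{Br}, with $\nu$ replaced by its first Sonine value, because $A_{12}$ and $B_{12}$ are $O(\epsilon)$.

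The two limits have a common structure. With $\kappa=k^2$, the modes are the solutions of
\begin{equation}
\label{K}
u_i=\sum_j\mathsf K_{ij}(s,\kappa)\,u_j,\qquad
\mathsf K_{ij}=\gamma_{ij}\int_0^\infty dt\;e^{-(s+\gamma_i-\xi)t-\kappa W_{ij}(t)} .
\end{equation}
For $d\to\infty$ we have $W_{ij}=w_i+\sigma_{ij}^2/2d$. In the Brownian limit we have $W_{12}=w_1$ and $W_{21}=\nu t$, and we set $\gamma_{11}=\gamma_{22}=0$, so that $\gamma_1=\gamma$ and $\gamma_2=R\gamma$. The following statement holds in both cases.

\emph{The root $s_0$ of Eq.\ \eqref{K} with the largest real part is real. It is a strictly decreasing and strictly convex function of $\kappa$, and its tangent at $\kappa=0$ is the NS dispersion relation. Consequently, for $\xi>0$ there is exactly one threshold, and}
\begin{equation}
\label{ineq}
s_0>\xi-\frac{\eta}{\rho}k^2\quad(k\neq0),\qquad \Lv<\Lns .
\end{equation}

To prove this, note that the integrals in Eq.\ \eqref{K} converge for $\mathrm{Re}\,s>s_*$, where $s_*=\max_{i,j}[\xi-\gamma_i-\kappa\lim_{t\to\infty}W_{ij}(t)/t]$. For real $s>s_*$ the matrix $\mathsf K$ is nonnegative and irreducible. By the Perron-Frobenius theorem, its spectral radius $r(s,\kappa)$ is a simple eigenvalue and decreases strictly with both $s$ and $\kappa$. It tends to zero as $s\to\infty$. It diverges as $s\to s_*$, because $r\ge(\mathsf K_{ij}\mathsf K_{ji})^{1/2}$ and the nonzero entries of one row diverge. Hence $r=1$ at a single point $s_0(\kappa)$, which decreases strictly with $\kappa$. If $s$ is not real and $\mathrm{Re}\,s\ge s_0$, every nonzero entry satisfies $|\mathsf K_{ij}(s,\kappa)|<\mathsf K_{ij}(s_0,\kappa)$. The spectral radius is then below one, so such an $s$ is not a root. For large $\kappa$ we have $s_*<0$ and $\mathsf K(0,\kappa)\to0$, so $s_0$ eventually becomes negative.

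Convexity follows by an argument due to Kingman \cite{K61}. Take two distinct points $(s',\kappa')$ and $(s'',\kappa'')$ on the curve $r=1$, with matrices $\mathsf K'$, $\mathsf K''$ and positive eigenvectors $y'$, $y''$. Let $(s,\kappa)$ be their mean with weights $p$ and $1-p$, where $0<p<1$. H\"older's inequality in $t$ gives $\mathsf K_{ij}\le(\mathsf K'_{ij})^p(\mathsf K''_{ij})^{1-p}$. The inequality is strict for the nonzero entries with $i=1$, because $w_1(t)$ is not an affine function. For $y_i=(y'_i)^p(y''_i)^{1-p}$, H\"older's inequality in $j$ then gives
\begin{equation}
(\mathsf Ky)_i\le(\mathsf K'y')_i^{\,p}\,(\mathsf K''y'')_i^{\,1-p}=y_i,
\end{equation}
strictly for $i=1$. By irreducibility $r(s,\kappa)<1$, that is, $s_0(\kappa)<ps'+(1-p)s''$.

Finally, at $\kappa=0$ and $s=\xi$ we have $\mathsf K_{ij}=\gamma_{ij}/\gamma_i$. This matrix has eigenvalue one, with right eigenvector $(1,\ldots,1)$ and left eigenvector $\rho_i\gamma_i$. Thus $s_0(0)=\xi$, and differentiation of $r=1$ yields
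\begin{equation}
-\rho\,s_0'(0)=\sum_{i,j}\rho_i\gamma_i\gamma_{ij}\int_0^\infty dt\,e^{-\gamma_it}\,W_{ij}(t).
\end{equation}
Using $\int_0^\infty dt\,e^{-\gamma_it}w_i=\theta_i/[\gamma_i^2(\gamma_i+b_i)]$, the right-hand side becomes
\begin{equation}
\label{etalim}
\sum_i\frac{\rho_i\theta_i}{\gamma_i+b_i}+\sum_{i,j}\frac{\rho_i\gamma_{ij}\sigma_{ij}^2}{2d}\quad(d\to\infty),\qquad
\rho_2\nu+\frac{\rho_1\theta_1}{\gamma+b_1}\quad(\text{Brownian limit}).
\end{equation}
These are the NS viscosities in the two limits, in agreement with Eqs.\ \eqref{q} and \eqref{eta}. A strictly convex function lies above its tangent, which proves Eq.\ \eqref{ineq}.

Next we examine the size of the gap between the two lengths. For a dilute monodisperse gas with $d\to\infty$, the threshold is given by $F(z)=(1+\alpha)/2$. The NS threshold is given by $(1+z)^{-1/2}=(1+\alpha)/2$. Hence $\Lv/\Lns=1-(1-\alpha)/24+\cdots$, and the ratio is still about $0.93$ at $\alpha=0$. This is consistent with the known success of NS hydrodynamics for strongly inelastic identical grains.

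Mixtures behave very differently. In the Brownian limit, fix $0<R<1$ and increase $\xi_0$ so that $b_1\to0^+$. By Eq.\ \eqref{BrHCS}, $T_1/T_2$ then diverges; this is the critical point found by Santos and Dufty \cite{SD01}. The right-hand side of Eq.\ \eqref{Br} is positive, so $\nu k_c^2>\xi-R\gamma\to(1-R)\gamma$ and $k_c$ stays away from zero. By Eq.\ \eqref{Fbound}, the right-hand side is at most $R\gamma^2\sqrt{\pi/(2k_c^2\theta_1)}$, which tends to zero. Together with Eqs.\ \eqref{LNS} and \eqref{etalim}, this gives
\begin{equation}
\label{div}
\Lv\to2\pi\sqrt{\frac{\nu}{(1-R)\gamma}},\qquad
\Lns\simeq\frac{2\pi}{\gamma}\sqrt{\frac{R\,\theta_1}{1+R}}\to\infty .
\end{equation}
Thus $\Lns/\Lv$ diverges as $\sqrt{T_1/T_2}$ for three-dimensional hard spheres, with no Sonine approximation involved. The physical reason is simple. The NS theory forces the fast heavy grains to follow the local flow, and they then dominate the viscosity. In fact they cross many wavelengths before being deflected, so they act on the light fluid only as a uniform drag $R\gamma$. For $R<1$ this drag is too weak to suppress the vortices.

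The same mechanism operates in the family of mixtures of Ref.\ \cite{MGH14}, with no tuning of the parameters. Take equal diameters and a common $\alpha<1$, and let $\epsilon\to0$ at fixed $R$ and solid fraction, in units where $\theta_1=1$. The two relations \eqref{HCS} can be met only if $\theta_2\to0$. Equation \eqref{gamma} then gives $\gamma_{12}\propto\epsilon$, $\gamma_{21}=R\gamma_{12}$, $\gamma_{11}\simeq R\gamma_{12}/\sqrt2$, and $\gamma_{22}\simeq\gamma_{12}\sqrt{\theta_2/2}/\epsilon$. The relations for $i=1$ and $i=2$ become, respectively,
\begin{equation}
\xi\simeq\gamma_{12}\left[1+\frac{R(1-\alpha)}{\sqrt8}\right],\qquad
\theta_2^{3/2}\simeq\sqrt2\,R\,\epsilon\,\frac{1+\alpha}{1-\alpha}.
\end{equation}
Thus $\theta_2\propto\epsilon^{2/3}$ and $\gamma_{22}\propto\epsilon^{1/3}$. Equation \eqref{q} gives $q_1\propto\epsilon^{-1}$ and $q_2=O(\epsilon^{-1/3})$. Therefore $\eta\propto\epsilon^{-1}$ and $\Lns\propto\epsilon^{-1}$.

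Now consider Eqs.\ \eqref{main} for $k\propto\epsilon^{1/3}$, $s=O(\epsilon)$, and $u_2=1$. Since $k\gg b_1$, we have $D_1\simeq k\sqrt{\pi/2}$. For $i=1$, Eq.\ \eqref{mainu} gives $P_1=O(\epsilon^{2/3})$, and Eq.\ \eqref{mainP} then gives $u_1=O(\epsilon^{2/3})$. These quantities enter the equations for $i=2$ multiplied by $\gamma_{21}$, that is, at order $\epsilon^{5/3}$. They are negligible compared with the remaining terms, which are of order $\epsilon$. The light species has $k\sigma\ll1$ and $k^2\theta_2\ll b_2^2$, so its equations can be expanded as in Eqs.\ \eqref{q} and \eqref{eta}. The result is
\begin{equation}
s\simeq\xi-\gamma_{21}-\nu_2k^2\simeq\gamma_{12}\Big(1-\frac R{R_c}\Big)-\nu_2k^2,\qquad
R_c=\left(1-\frac{1-\alpha}{\sqrt8}\right)^{-1}.
\end{equation}
Here $\nu_2\propto\sqrt{\theta_2}\propto\epsilon^{1/3}$ is the value of $\eta/\rho$ for species 2 alone with $\xi=0$. For $R<R_c$ the growth rate changes sign within the assumed range of $k$, and
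\begin{equation}
\label{scaling}
\Lv\simeq2\pi\sqrt{\frac{\nu_2}{\gamma_{12}(1-R/R_c)}}\propto\Big(\frac{m_1}{m_2}\Big)^{1/3},\qquad
\frac{\Lns}{\Lv}\propto\Big(\frac{m_1}{m_2}\Big)^{2/3}.
\end{equation}

For $d\to\infty$, Eq.\ \eqref{scaling} involves no closure and the threshold is unique. In that limit we can also treat $R>R_c$. The second bracket in Eq.\ \eqref{dinf} is at least $\gamma_{21}-\xi$, which is now positive and proportional to $\epsilon$. The first bracket must therefore be $O(\epsilon)$, and Eq.\ \eqref{Fbound} forces $k_c=O(\epsilon)$. Combined with Eq.\ \eqref{ineq}, this gives $\Lv\propto m_1/m_2$. The exponent of the critical length thus jumps from $1/3$ to $1$ at the loading $R_c$.

At finite $d$, Eq.\ \eqref{scaling} is a property of the closure, and any further unstable root could only increase the ratio. It shares with $\Lns$ the Maxwellian approximation for the HCS. That approximation is not controlled here, because the light grains receive rare, hard kicks, and so the exponents of the full RET may differ.

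\begin{table}[h]
\caption{Critical lengths for $d=3$, $\sigma_1=\sigma_2=\sigma$, $\alpha=0.7$, solid fraction $\phi=0.2$, and $\chi_{ij}=(1-\phi/2)/(1-\phi)^3$, in units where $\sigma=\theta_2=1$. The mole fraction of heavy grains is $x_1$. The entries can be checked by substitution in Eqs.\ \eqref{HCS}, \eqref{q}, \eqref{eta}, and \eqref{main}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m_1/m_2$ & $x_1$ & $\theta_1$ & $\xi$ & $\eta/\rho$ & $k_c$ & $\Lns$ & $\Lv$\\
\hline
10 & 0.1 & 0.457 & 0.311 & 0.819 & 0.614 & 10.2 & 10.2\\
100 & 0.005 & 6.80 & 0.109 & 13.2 & 0.285 & 69.1 & 22.0
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} illustrates Eqs.\ \eqref{main} for spheres. The first row is the most extreme mixture simulated in Ref.\ \cite{MGH14}. There the two lengths agree to within 1\%, a difference too small for the closure to resolve, and the inequality \eqref{ineq} is not claimed outside the two limits. The closure therefore supports the use of NS hydrodynamics for that mixture. It does not explain the deviation of about 20\% from MD reported there. In the second row, where $R\simeq0.5$, the NS length is three times the kinetic one. A box of side $40\sigma$ is then stable against vortices according to Eq.\ \eqref{LNS} and unstable according to Eqs.\ \eqref{main}, a difference that simulations could test.

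In summary, we have obtained the vortex threshold of a dense granular mixture to all orders in the wave number. Equations \eqref{dinf} and \eqref{Br} are free of both the Chapman-Enskog and the Sonine truncations. They show that the NS length is a strict upper bound in the two limits, and that it can exceed the true length by any factor. Equations \eqref{main} contain these results and the formula of Ref.\ \cite{MGH14} as limiting cases. The velocity correlations neglected by the RET remain outside the analysis. So do the longitudinal modes, which would have to be reexamined at finite wave number before $\Lv$ is identified with the first instability of a very disparate mixture.

Continuum models of polydisperse flows often assign a single velocity to all species and use NS transport coefficients. The present results identify a parameter that controls this practice for shear perturbations, namely $z_i=k^2\theta_i/b_i^2$, the squared ratio of the persistence length of species $i$ to the scale of the flow. A species with large $z_i$ acts on the others as a drag, and treating it as a source of viscosity can hide an instability even when its mole fraction is below one percent.

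\end{document}
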